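\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\title{The probability of weak chaos in the quadratic family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\pf}{\noindent{\sc Proof.} }
\newcommand{\qed}{\hspace*{\fill}$\square$\medskip}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\De}{\Delta}
\newcommand{\Dcen}{\Delta_{\rm cen}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\md}{\operatorname{mod}}

\begin{document}
\maketitle

\begin{abstract}
We study how the Lyapunov exponent of $x\mapsto x^2+c$ is distributed near zero when $c$ is chosen at random. It is known that almost every map without a periodic attractor has a positive exponent. We show that the non-renormalizable maps with exponent below $\ep$ occupy a parameter set of measure $\ep^{2+o(1)}$. Thus all saddle-node bifurcations together yield the same power law as a single one. We also prove that the maximal windows of period greater than $n$ have total length $n^{-2+o(1)}$. For the whole family, with any number of renormalizations allowed, we obtain polynomial upper bounds on the probability of a small exponent and of a long period.
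\end{abstract}

\section{Introduction}

\subsection{Background}

A map $f_c(x)=x^2+c$, $c\in[-2,1/4]$, is called regular if it has an attracting cycle, and stochastic if it has an absolutely continuous invariant probability measure. Jakobson \cite{J} proved that stochastic parameters have positive Lebesgue measure. Lyubich \cite{L2,L3}, using a criterion of Martens and Nowicki \cite{MN}, proved that almost every parameter is regular or stochastic. Avila and Moreira \cite{AM1} showed that almost every stochastic map satisfies the Collet--Eckmann condition.

These theorems do not say how strong the expansion is likely to be, since their constants depend on the parameter in an uncontrolled way. Parameter exclusion \cite{BC} gives uniform constants, but only on part of the stochastic set. The problem considered here is to find the measure of the set of parameters whose Lyapunov exponent is positive but smaller than $\ep$.

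One source of small exponents is well known. Pomeau and Manneville \cite{PM} predicted an exponent of order $\sqrt\gamma$ at distance $\gamma$ from a saddle-node bifurcation. Homburg and Young \cite{HY2} proved the corresponding square root law for the frequency of chaotic bursts, on a set of positive density at the bifurcation. One saddle-node therefore contributes a set of measure about $\ep^2$. However, there are infinitely many saddle-nodes, and a map can be close to many of them on different scales. Their effects multiply, and can even destroy the invariant measure \cite{HK}. We show that for non-renormalizable maps the power $2$ is nevertheless the correct one.

A related problem concerns periodic windows. Rigorous computations of the measure of the regular parameters, such as \cite{TW}, add up windows of bounded period, and one would like to know how fast such sums converge. To our knowledge no rate was known in either problem.

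\subsection{Notation and statement of main results}

Write $m$ for Lebesgue measure, $\Sc$ for the set of stochastic parameters, and $\Sc_0$ for the non-renormalizable ones among them. For $c\in\Sc$ the absolutely continuous invariant probability $\mu_c$ is unique and ergodic, almost every orbit is equidistributed with respect to it, and its support is a neighborhood of $0$; see \cite{BL,MS}. Its Lyapunov exponent
\[
\chi(c)=\int\log|Df_c|\,d\mu_c
\]
is positive and equals its entropy. By \cite[Corollary 1.1]{AM2}, for almost every $c\in\Sc$ it also equals the Collet--Eckmann exponent $\lim\frac1n\log|Df_c^n(c)|$. The results below thus apply to each of these three quantities.

\begin{main}\label{th:lyap}
There is $C>0$ such that, for all small $\ep>0$,
\[
\frac{\ep^2}{C\log^2(1/\ep)}\;\le\; m\{c\in\Sc_0:\chi(c)<\ep\}\;\le\;\ep^2\,e^{C\sqrt{\log(1/\ep)}} .
\]
In particular $\int_{\Sc_0}\chi(c)^{-s}\,dc$ is finite for $0<s<2$ and infinite for $s>2$.
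\end{main}

The renormalizable parameters form a union of disjoint intervals $J$, the \emph{maximal windows}. The period $p(J)$ of the first renormalization is constant on each of them.

\begin{main}\label{th:win}
There is $C>0$ such that, for all large $n$,
\[
\frac1{Cn^2}\;\le\;\sum_{p(J)>n}|J|\;\le\;\frac{e^{C\sqrt{\log n}}}{n^2}.
\]
\end{main}

Our last result concerns all parameters. Let $\pi(c)$ be the total period of the last renormalization of $f_c$, with $\pi(c)=1$ if there is none and $\pi(c)=\infty$ if there are infinitely many. For a regular map this is the period of the attracting cycle.

\begin{main}\label{th:all}
There are $C,\eta>0$ such that, for all $\ep>0$ and $n\ge1$,
\[
m\{c\in\Sc:\chi(c)<\ep\}\le C\ep^\eta,\qquad m\{c:\pi(c)>n\}\le Cn^{-\eta}.
\]
\end{main}

We do not determine the best $\eta$. By Theorems~\ref{th:lyap} and~\ref{th:win} it is at most $2$.

The proofs use the principal nest and Lyubich's estimates on its geometry, which are recalled in Section~\ref{s:nest}. At each level we replace the passage through a central cascade by one step of an induced map, as in \cite{L1}; compare the induced map of \cite{HY2} for a single saddle-node. In Sections~\ref{s:gate} and~\ref{s:exp} we find a metric in which a saddle-node passage of $k$ steps reduces the rate of expansion by a factor that is only linear in $k$. Section~\ref{s:meas} turns this rate into a lower bound for $\chi$. In Section~\ref{s:par} we show that a passage of at least $k$ steps has conditional probability $O(k^{-2})$, whatever happened at earlier levels. We also show that only the first $O(\sqrt{\log(1/\ep)})$ levels matter. The lower bounds are derived from \cite{HY1,HY2} in Section~\ref{s:low}, and Theorem~\ref{th:all} is proved in Section~\ref{s:ren}.

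\section{The principal nest}\label{s:nest}

We write $f=f_c$. The letters $C$ and $\ka$ denote large and small positive constants. They may change from line to line, but do not depend on the parameter or the level. We write $a\asymp b$ if $\ka\le a/b\le C$.

The hyperbolic metric of an interval $I=(a,b)$ has density $\rho_I(x)=\frac1{x-a}+\frac1{b-x}$. Since $f$ has negative Schwarzian derivative, a diffeomorphism $f^n:I\to I'$ does not decrease hyperbolic lengths. We also use the Koebe and minimum principles; see \cite{MS}.

\subsection{Return maps and induced maps}

Let $\alpha<0<\beta$ be the fixed points of $f$. Let $c_*=-1.543\ldots$ be the left end of the window of period two, where $f^2(0)=-\alpha$. We take $c$ in $\Omega=(-2,c_*)$, so that $0.83<|\alpha|<1$. Put
\[
T_{-1}=(\alpha,-\alpha),\qquad T_0=T_{-1}^1=\{x\in T_{-1}:f^2(x)>-\alpha\}.
\]
A computation gives $|T_0|\le0.52\,|T_{-1}|$. The map $f^2$ takes each component of $T_{-1}\setminus\overline T_0$ diffeomorphically onto $T_{-1}$.

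Suppose that $T_l$ has been constructed. If $0$ returns to $T_l$, we say that level $l$ is defined. Let $R_l$ be the first return map to $T_l$, let $T_l^1$ be its central domain, and let $g_l=f^{p_l}$ be its central branch. Put $T_l^0=T_l$, and $T_l^{i+1}=g_l^{-1}(T_l^i)$ as long as $g_l(0)\in T_l^i$. Let $N_l$ be the first index with $g_l(0)\notin T_l^{N_l}$, and put
\[
T_{l+1}=T_l^{N_l},\qquad \la_l=|T_l^1|/|T_l|,\qquad \ell_l=\log(1/\la_l).
\]
All these intervals are symmetric and \emph{nice}: the orbits of their endpoints never enter them.

Level $l$ is \emph{central} if $N_l\ge2$. The map is renormalizable exactly when some $N_l$ is infinite, and then $p_l$ is the period of its first renormalization \cite{L1}. For almost every non-renormalizable parameter all levels are defined \cite{Sa}. A finite central cascade is \emph{low}, or of saddle-node type, if $0\notin g_l(T_l^1)$, and \emph{high} otherwise. Set
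\[
k_l=N_l\ \text{ for a finite low cascade},\qquad k_l=1\ \text{ in all other cases}.
\]

Fix a level with $N=N_l<\infty$ and drop the index $l$. For $0\le i<N$, the map $g^i$ takes each component of $T^i\setminus\overline{T^{i+1}}$ diffeomorphically onto a component of $T\setminus\overline{T^1}$. A \emph{letter} is the preimage $J$, under one of these branches, of a non-central return domain $I$. The induced map is
\[
B=R\circ g^i:J\to T,
\]
a diffeomorphism on each letter. For a word $w$ of letters, possibly empty, let $B_w=f^{r(w)}:W_w\to T$ be the corresponding branch of an iterate of $B$. Put $L_w=B_w^{-1}(T^N)$.

Every branch of $R_{l+1}$ has the form $B_w\circ g$. It is \emph{immediate} if $w$ is empty. The word of the central branch is nonempty; we call it the \emph{critical word} and denote its length by $n_l$. No branch of $R_0$ is called immediate.

\subsection{Parameter tiles}

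Let $U_c\ni0$ be a moving family of Jordan domains. A holomorphic function $\xi$ on a Jordan domain $D$ is a \emph{diagonal} of $U_c$ if $\xi(c)\in U_c$ on $D$, and if $\xi(c)$ lies on $\partial U_c$ and winds once about $0$ as $c$ runs over $\partial D$. By the argument principle, a diagonal meets every holomorphic section of $U_c$ over $\overline D$ exactly once, counting multiplicity.

The next theorem collects what we use from \cite[Theorems I and III]{L1} and \cite[Theorem A and Sections 3--4]{L2}. The constants there depend on a truncated secondary limb and on a Misiurewicz wake. All of $\Omega$ lies in one such limb and in one such wake $O$, which is attached at $c_*$.

\begin{theorem}[Lyubich]\label{t:L}
The parameters in $\Omega$ for which level $l$ is defined are the real points of disjoint, real symmetric Jordan domains $\De$, the tiles of level $l$. They have the following properties.
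\begin{enumerate}
\item On $\De$ the time $p_l$ is constant, and $g_c=f_c^{p_l}:V_c\to U_c$ is a proper quadratic-like family whose boundary curves move holomorphically. The critical value $g_c(0)$ is a diagonal of $U_c$. For real $c$ the real traces of $U_c$ and $V_c$ are $T_l$ and $T_l^1$.
\item The tiles $\De'\subset\De$ of level $l+1$ correspond to the values of $N_l$ and of the critical word $w$. Each lies in a real symmetric Jordan domain $\tilde\De'\Subset\De$, whose real points are the parameters with this value of $N_l$ and with $g_c(0)\in W_w$. Over $\tilde\De'$ the function $f_c^{p_{l+1}}(0)$ is a diagonal of $U_c$, and the range $U'_c\subset V_c$ of level $l+1$ moves holomorphically. The tile $\De'$ is the set where $f_c^{p_{l+1}}(0)\in U'_c$.
\item Let $\Dcen=\{c\in\De:g_c(0)\in V_c\}$. The annuli $\De\setminus\overline{\De'}$, $\De\setminus\overline{\Dcen}$ and, for real $c$, $U_c\setminus\overline{V_c}$ have modulus at least $\ka(l+1)$.
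\end{enumerate}
\end{theorem}

A tile $\De$ of level $0$ has an enlargement $\tilde\De\subset O$ as in (2). The role of the previous range is played by the critical Yoccoz piece $Y_c$ of depth one, whose real trace is $T_{-1}$. Indeed, $Y_c$ pulls back univalently along the critical orbit to a puzzle piece around $c$, and $\tilde\De$ is the corresponding parameter piece.

We write $|\De|$ for the length of the real trace of $\De$. Property (3) gives
\begin{equation}\label{e:decay}
\ell_l\ge\ka(l+1).
\end{equation}

\subsection{Return times and derivatives}

Let $I$ be a return domain of $T_l$, possibly the central one, with return time $r(I)$. Then $R_l=h\circ f$ on $I$, where $h=f^{r(I)-1}$ maps an interval $L\supset f(I)$ diffeomorphically onto $T_l$. Define
\[
d(I)=\log\frac{|f(T_l)|}{|L|},\qquad \bar d(I)=\max\{1,d(I)\},\qquad
\Theta_l=\sup_I\frac{r(I)}{\bar d(I)} .
\]
Thus $1/\Theta_l$ is the slowest rate of expansion at level $l$. For non-central $I$ we have $d(I)\ge0$. Since $L\supset f(T_l^1)$ for the central domain,
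\begin{equation}\label{e:p}
d(T_l^1)\le2\ell_l,\qquad p_l\le C\ell_l\Theta_l .
\end{equation}

\begin{lem}\label{l:branch}
The map $h$ extends to a diffeomorphism $\tilde L\to T_{l-1}$, and the right endpoint of $\tilde L$ is at most $f(\partial T^1_{l-1})$. In the coordinate with $T_l=(-1,1)$,
\begin{equation}\label{e:DR}
|DR_l(x)|\asymp|x|\,e^{d(I)},\qquad x\in I.
\end{equation}
If $I$ is not immediate, then
\begin{equation}\label{e:dlow}
d(I)\ge\log\big(|T_{l-1}|/|T_l|\big)-C .
\end{equation}
In particular $d(I)\ge-C$ for every $I$.
\end{lem}

\pf Let $l\ge1$ and write $R_l=B_w\circ g_{l-1}$ on $I$. Take for $\tilde L$ the pullback of $W_w$ by the branch of $f^{p_{l-1}-1}$ at the critical value. If $w$ is nonempty, its first letter meets $g_{l-1}(T_l)$ and so lies in $T_{l-1}^{N-1}$, where $N=N_{l-1}$. The right endpoint of $\tilde L$ is then at most $f(\partial T_l)$.

For $l=0$, the orbit of $f^2(I)$ stays for a while in $(-\alpha,\beta)$, enters $T_{-1}$, and then follows the two branches of $f^2$ on $T_{-1}\setminus\overline T_0$. All these branches extend onto $T_{-1}$. Moreover $f(\tilde L)\subset(-\alpha,\beta)$, so the right endpoint of $\tilde L$ is again at most $f(\partial T_l)$.

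Since $|T_l|\le(1-\ka)|T_{l-1}|$, the distortion of $h$ on $L$ is bounded, which gives (\ref{e:DR}). The hyperbolic length of $L$ in $\tilde L$ is at most $C|T_l|/|T_{l-1}|$. If $I$ is not immediate, the right component of $\tilde L\setminus L$ lies in $f(T_l)$. This gives (\ref{e:dlow}). \qed

\section{The saddle-node: passage through a cascade}\label{s:gate}

Fix a level with $2\le N<\infty$. Choose the linear coordinate in which $T=(-1,1)$ and $g$ has a minimum at $0$. Write $T^i=(-b_i,b_i)$, $\la=b_1$ and $v=g(0)$. The cascade is low if $v>0$ and high if $v<0$.

We have $g(\la)=1$ and $|v|<\la\le1-\ka$. With (\ref{e:DR}) this gives the first of the estimates
\begin{equation}\label{e:g}
Dg(y)\asymp y/\la^2\quad(0<y\le\la),\qquad |v|\ge\ka\la^2 .
\end{equation}
The second holds because otherwise $[-2|v|,2|v|]$ would be invariant, and $N$ would be infinite.

\begin{lem}\label{l:high}
In a high cascade, $\log\big(1/(b_i-b_{i+1})\big)\ge\ka i-C\ell$ for $1\le i<N$.
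\end{lem}

\pf By (\ref{e:g}) there is a constant $K>1$ such that $g(y)\ge2y$ for $K|v|\le y\le\la$. Hence the first index $i_0\ge1$ with $b_{i_0}<K|v|$ is at most $C\ell$. The interval $[b_{i_0+1},b_{i_0}]$ lies in $(0,K|v|)\cap(0,\la]$, so its hyperbolic length in $(v,1)$ is bounded.

Consider the inverse branch $g^{-1}:(v,1)\to(0,\la)$ at a point whose image is $y<K|v|$. It multiplies the hyperbolic metric of $(v,1)$ by at most
\[
\frac{\rho_{(v,1)}(y)}{\rho_{(0,\la)}(y)}\le\max\Big\{\frac y{y+|v|},\frac{\la-y}{1-y}\Big\}\le\max\Big\{\frac K{K+1},\la\Big\}\le1-\ka .
\]
So $b_i-b_{i+1}\le Ce^{-\ka(i-i_0)}$ for $i\ge i_0$. For $i<i_0$ there is nothing to prove. \qed

Let $x_+$ and $x_-$ be the two fixed points of the quadratic-like map $g:V\to U$. Their sum is not zero. Otherwise, as $g$ is even, both would equal $0$, and a critical point is not a double fixed point. Define
\[
H=\frac{4x_+x_-}{(x_++x_-)^2}.
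\]
This number does not depend on the linear coordinate, and for $z\mapsto z^2+t$ it equals $4t$. The next lemma is a form of Yoccoz's estimate for almost parabolic maps \cite{FM}.

\begin{lem}\label{l:low}
There is $C$ such that a low cascade with $N\ge C\ell$ satisfies $|1-H|\le C/N^2$.
\end{lem}

\pf Since $N$ is finite, $g(y)>y$ on $[0,\la]$. Let $\delta\la^2$ be the minimum of $g(y)-y$ there. Choose a constant $K\ge1$ with $g(y)\ge2y$ for $K\la^2\le y\le\la$. The points $g^j(0)$, $j<N$, lie in $[0,\la)$, and at most $C\ell$ of them exceed $K\la^2$. So we may assume that at least $N/2$ of them lie in $[0,K\la^2]$, and hence that $\delta$ is small.

Put $G(x)=\la^{-2}g(\la^2x)$ on $[0,X]$, where $X=\min\{K,1/\la\}$. Then $G(x)-x\ge\ka$ at both endpoints, and the minimum $\delta$ is attained at an interior point $x_0$. All critical values of $h$ are real, so $h^{-1}$ extends univalently to $\mathbb C\setminus(\mathbb R\setminus T_{l-1})$. By Koebe's theorem, $G$ is holomorphic and bounded on a complex neighborhood of $[0,X]$ of definite size. In particular $x_0$ is at a definite distance from $0$ and $X$.

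The Schwarzian derivative of $G$ is at most $-3/(2x^2)$, and $G'(x_0)=1$. Therefore $G'''(x_0)\le\frac32G''(x_0)^2-\ka$. If $G''(x_0)$ were small as well as $\delta$, Taylor's formula would give $G(x)<x$ at a point to the right of $x_0$. Thus $G''(x_0)\ge\ka$.

By the minimum principle, $\{G'>1\}$ is an interval, and its left endpoint is $x_0$. So $G(x)-x$ decreases on $[0,x_0]$, and on $[x_0,X]$ it increases and then possibly decreases. It follows that
\[
G(x)-x\ge\ka\big(\delta+(x-x_0)^2\big),\qquad x\in[0,X].
\]
An orbit therefore has at most $C\delta^{-1/2}$ points with $|x-x_0|\le\sqrt\delta$. It has at most $C2^{-j}\delta^{-1/2}$ points with $2^j\sqrt\delta\le|x-x_0|\le2^{j+1}\sqrt\delta$. Summing gives $N\le C\delta^{-1/2}$.

By Rouch\'e's theorem, $G$ has two fixed points within $C\sqrt\delta$ of $x_0$. We check that they correspond to $x_\pm$. The disc $g^{-1}(V)$ contains $0$ and $y_0=\la^2x_0$, and it is surrounded in $V$ by an annulus of modulus $\frac12\md(U\setminus\overline V)\ge\ka$. Hence $V$ contains the disc of radius $\ka y_0$ about $y_0$, and with it both fixed points. Finally $|1-H|=|x_+-x_-|^2/|x_++x_-|^2\le C\delta$. \qed

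\section{Expansion}\label{s:exp}

In this section we bound $\Theta_{l+1}$ in terms of $\Theta_l$. We keep the coordinate $T_l=(-1,1)$ and write $\rho=\rho_{T_l}$. Put
\[
t_l=1\ \text{ if } N_l=1,\qquad t_l=k_l(1+\ell_l)\ \text{ if } N_l\ge2 .
\]

\subsection{Expansion of the induced map}

The hyperbolic metric is expanded by a definite factor except near the boundary of $T_l$. Near the boundary the Euclidean metric is expanded instead.

\begin{lem}\label{l:bdry}
There is $\ka_0>0$ such that $|DR_l(x)|\ge1+\ka_0$ whenever $|x|>1-\ka_0$ and $R_l(x)$ is defined.
\end{lem}

\pf Take $\ka_0$ so small that the return domain $I=(x_0,x_1)$ of $x$ is not central. By symmetry we may assume that $x>0$, and, changing the sign of $R_l$ if needed, that $R_l$ increases on $I$. Put $y=R_l(x)$. If $y<1/2$, then (\ref{e:DR}) gives $1/2\le1-y\le C\ka_0DR_l(x)$, and we are done.

Let $y\ge1/2$. Write $T_{l-1}=(-a_0,a_0)$ and $T^1_{l-1}=(-a_1,a_1)$, so that $a_1\ge1$ and $a_0\ge(1+\ka)a_1$. By Lemma~\ref{l:branch}, $R_l$ extends to a diffeomorphism from $(x_0,\tilde x)$ onto $(-1,a_0)$, with $\tilde x\le a_1$. Hence
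\[
DR_l(x)\ge\frac{\rho_{(x_0,\tilde x)}(x)}{\rho_{(-1,a_0)}(y)}\ge\frac{1+1/(a_1-1+\ka_0)}{2/3+1/(a_0-1)} .
\]
For small $\ka_0$ we have $a_0-1\ge(1+\ka)(a_1-1+\ka_0)$. The quotient is then at least $\min\{3/2,1+\ka\}$. \qed

\begin{prop}\label{p:word}
For every word $w$ of level $l$,
\[
r(w)\le Ct_l\Theta_l\log(C/|L_w|).
\]
If $N_l=1$, the length of $w$ is at most $C\log(C/|L_w|)$.
\end{prop}

\pf Let $x$ lie in a letter $J$ on which $B=R\circ g^i$, with $g^i(J)=I$. Put
\[
\omega=\log\frac{|DB(x)|\,\rho(B(x))}{\rho(x)}\ge\log\frac{\rho_J(x)}{\rho(x)} .
\]
Since $J$ lies on one side of $0$,
\begin{equation}\label{e:om}
\omega\ge\log\frac{1+|x|}{2|x|}\ge\frac12\log\frac1{|x|}.
\end{equation}
If $i\ge1$, then $|x|<\la$, so $\omega\ge\ell/2\ge\ka$. We claim that
\begin{equation}\label{e:i}
i\le Ck\omega .
\end{equation}
In a low cascade this is clear, because $i<N=k$. In a high cascade, $\rho_J\ge4/(b_i-b_{i+1})$ and $\rho(x)\le C$. Lemma~\ref{l:high} then gives $i\le C(\omega+\ell)\le C\omega$.

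Next we estimate the Euclidean derivative. Suppose $i\ge1$. For $0<j<i$ we have $|g^j(x)|\ge b_{N-1}>|v|$, so $|Dg(g^j(x))|\ge\ka$ by (\ref{e:g}). Also $|Dg(x)|\ge\ka|x|$ and $|g^i(x)|\ge|x|$. With (\ref{e:DR}) we obtain
\[
|DB(x)|\ge\ka^{i+1}|x|^2e^{d(I)},
\]
and this also holds for $i=0$. If $|x|\le1-\ka_0$, then $\omega\ge\ka$, and (\ref{e:om}) and (\ref{e:i}) give
\[
\log|DB(x)|\ge\bar d(I)-Ck\omega .
\]
If $|x|>1-\ka_0$, then $i=0$, and Lemma~\ref{l:bdry} and (\ref{e:DR}) give $\log|DB(x)|\ge\ka\bar d(I)$.

Now use the metric $\rho^{1-\theta}|dx|$, where $\theta=\ka_1/k$ and $\ka_1$ is a small constant. The logarithm of the derivative of $B$ in this metric is $\sigma=\theta\log|DB(x)|+(1-\theta)\omega$. In both cases above,
\[
\sigma\ge\frac\ka k\,\bar d(I)+\frac\omega2 .
\]
The letter takes time $ip+r(I)$. Here $r(I)\le\Theta\bar d(I)$, and $ip\le Ck\ell\,\Theta\,\omega$ by (\ref{e:p}) and (\ref{e:i}). The term $ip$ is absent when $N=1$. So the time is at most $Ct\Theta\sigma$. When $N=1$ we also have $\sigma\ge\ka$.

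Finally, $\rho\ge2$ on $T$ and $\rho\le C$ on $T^N$. Hence $|DB_w|\ge\ka\exp(\sum\sigma)$ on $L_w$, where the sum is taken along the orbit. Both assertions follow. \qed

\subsection{Induction on the level}

\begin{prop}\label{p:rec}
We have $\Theta_0\le C$. If level $l+1$ is defined, then
\[
\Theta_{l+1}\le Ct_l\Theta_l,\qquad \ell_{l+1}\ge\tfrac12\ell_l-C .
\]
If moreover $N_l=1$, then $\ell_{l+1}\ge\ka n_l-C$.
\end{prop}

\pf Let $I'$ be a return domain of $T_{l+1}$ with word $w$. Write $d'=d(I')$ and $\Lambda=|T_{l+1}|/|T_l|\le\la_l$. Then $r(I')=p_l+r(w)$. The diffeomorphic factor of $g_l$ has bounded distortion, so
\[
d'=\log\frac{|g_l(T_{l+1})|}{|L_w|}+O(1).
\]
By Lemma~\ref{l:branch}, $|g_l(T_{l+1})|\ge\ka\Lambda^2$.

If $w$ is nonempty, we thus have $d'\ge\log(1/|L_w|)-2\log(1/\Lambda)-C$. By (\ref{e:dlow}) we also have $d'\ge\log(1/\Lambda)-C$. Hence
\begin{equation}\label{e:dprime}
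\ell_l\le d'+C,\qquad\log(1/|L_w|)\le3d'+C .
\end{equation}
Now (\ref{e:p}) and Proposition~\ref{p:word} give $r(I')\le Ct_l\Theta_l\bar d(I')$.

If $w$ is empty, then $r(I')=p_l\le C\ell_l\Theta_l$, which is enough when $N_l\ge2$. When $N_l=1$, the interval $g_l(T_{l+1})$ meets $T_{l+1}$ although $g_l(0)\notin T_{l+1}$. Its length is therefore at least $1$, while $|L_w|=2\la_l$. So $d'\ge\ell_l-C$, which is again enough.

The two bounds on $\ell_{l+1}$ follow from (\ref{e:dprime}) for the critical word, Proposition~\ref{p:word}, and the inequality $d(T^1_{l+1})\le2\ell_{l+1}$.

It remains to bound $\Theta_0$. Outside $T_{-1}$ we have $|Df|>1.6$. In the coordinate with $T_{-1}=(-1,1)$, the two branches of $f^2$ on $T_{-1}\setminus\overline T_0$ satisfy $|Df^2(x)|\ge4\alpha^2|x|\ge2.7|x|$. As in (\ref{e:om}), they expand the hyperbolic metric by at least $|x|^{-1/2}$. They therefore expand $\rho_{T_{-1}}^{2/3}|dx|$ by at least $2.7^{1/3}$. For a return domain $I$ of $T_0$ this gives $|L|\le Ce^{-\ka r(I)}$, that is,
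\[
d(I)\ge\ka r(I)-2\log(1/|T_0|)-C .
\]
Adding twice (\ref{e:dlow}) yields $3d(I)\ge\ka r(I)-C$. \qed

\section{Invariant measures and Lyapunov exponents}\label{s:meas}

We show that $\chi$ is essentially at least $1/\Theta_l$ once the central levels have stopped. With Section~\ref{s:ren} in mind, we allow here any stochastic quadratic map and any sequence of symmetric nice intervals $T_i$, $i\ge l_1$, with the following properties. Each $T_{i+1}$ is the central return domain of $T_i$, the first return of $0$ to $T_i$ misses $T_{i+1}$, and $\la_i=|T_{i+1}|/|T_i|$ is smaller than a suitable absolute constant $\la_*$. For $l>l_1$, the definition of $\Theta_l$ and the proof of Lemma~\ref{l:branch} apply without change.

\begin{prop}\label{p:chi}
Under these assumptions, for every $l>l_1$,
\[
\chi(c)\ge\frac1{\Theta_l}-C\,\mu_c(T_{l_1})\prod_{l_1<i<l}\la_i^{1/2}.
\]
\end{prop}

The proof uses children of nice intervals, as in \cite{BRSS}. A \emph{child} of $T$, of order $j\ge1$, is a component $J\ni0$ of $f^{-j}(T)$ such that $f^{j-1}$ maps a neighborhood of $f(J)$ diffeomorphically onto $T$. We write $|A|_T$ for the hyperbolic length in $T$ of a Borel set $A$.

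\begin{lem}\label{l:child}
If $J$ is a child of $T$ of order $j$, and $I\subset T$ is an interval with $|I|_T\le1$, then
\[
|J\cap f^{-j}(I)|_J\le6\,|I|_T^{1/2}.
\]
For $i>l_1$, the children $T_{i+1}=J_1\supset J_2\supset\cdots$ of $T_i$, listed by increasing order, satisfy $|J_{q+1}|\le|J_q|/2$.
\end{lem}

\pf Normalize $J=(-1,1)$, and let $(x_1,x_2)$ be the positive part of $J\cap f^{-j}(I)$. Put $\eta=|I|_T$. Pulling $I$ back by $f^{j-1}$ gives $\log\frac{1-x_1^2}{1-x_2^2}\le\eta$. Thus $x_2-x_1\le\sqrt\eta$, and
\[
|(x_1,x_2)|_J=\log\frac{1-x_1^2}{1-x_2^2}+2\log\frac{1+x_2}{1+x_1}\le3\sqrt\eta .
\]
This proves the first assertion.

The central branch $g_{i-1}$ maps a return domain $I$ of $T_i$ into some $L_w$, whose hyperbolic length in $T_{i-1}$ is at most $C\la_{i-1}$. By the first assertion, $|I|_{T_i}\le C\la_*^{1/2}$. If $J_q$ has order $j$, then $f^j(J_{q+1})$ lies in a return domain of $T_i$, since $T_i$ is nice. So $|J_{q+1}|_{J_q}\le C\la_*^{1/4}$. \qed

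\noindent{\sc Proof of Proposition~\ref{p:chi}.}
Let $m_0$ be normalized Lebesgue measure on $[-\beta,\beta]$. Fix $n$ and put $\nu=\frac1n\sum_{j<n}f^j_*m_0$. Define
\[
\phi_i(x)=1+\log\frac{|T_i|}{2|x|},\qquad M_i=\nu(T_i),\qquad F_i=\int_{T_i}\phi_i\,d\nu\ge M_i .
\]
For $i>l_1$ and $A\subset T_i$ we have
\begin{equation}\label{e:star}
\nu(A)\le|A|_{T_i}M_i+\sum_J\nu\big(J\cap f^{-j(J)}(A)\big),
\end{equation}
where $J$ runs over the children of $T_i$ and $j(J)$ is the order. To see this, pull $T_i$ back along an orbit that ends in $A$. If the pullback $P$ is mapped diffeomorphically, the preimage of $A$ fills at most the fraction $|A|_{T_i}$ of $P$. Otherwise the last earlier interval of the chain that contains $0$ is a child.

By Lemma~\ref{l:child}, a point $x\in T_{i'}$ lies in at most $C\phi_{i'}(x)$ of the children of $T_i$ contained in $T_{i'}$. The measures of these children therefore add up to at most $CF_{i'}$.

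Let $T_i=(-b,b)$. From (\ref{e:star}) we get $\nu((-y,y))\le C(y/b)M_i+CF_{i+1}$. Use this for $\la_ib\le y\le b$ in the identity $F_i=M_i+\int_0^b\nu((-y,y))\,dy/y$. The range $y<\la_ib$ contributes at most $F_{i+1}$. Hence
\begin{equation}\label{e:F}
F_i\le CM_i+C\ell_iF_{i+1}.
\end{equation}

Next apply (\ref{e:star}) to $A=T_{i+1}$. Let $p_{i+1}$ be the first return time of $0$ to $T_{i+1}$. The children of order greater than $p_{i+1}$ lie in $T_{i+2}$ and contribute at most $CF_{i+2}$. For a child of order $j\le p_{i+1}$, the points of $J\cap f^{-j}(T_{i+1})$ first return to $T_{i+1}$ at time $j$, so these sets are disjoint. By Lemma~\ref{l:child} their union $A'$ satisfies $|A'|_{T_{i+1}}\le C\la_i^{1/2}$. Applying (\ref{e:star}) to $A'\subset T_{i+1}$, we conclude that
\begin{equation}\label{e:M}
M_{i+1}\le C\la_iM_i+C\la_i^{1/2}M_{i+1}+CF_{i+2}.
\end{equation}

We claim that $F_{i+1}\le\la_i^{1/2}M_i$ for all $i>l_1$. The critical point is not periodic, so the density of $\nu$ is continuous and positive at $0$. Thus $F_{i+1}/(\la_iM_i)\to2$, and the claim holds for large $i$. Suppose it holds for $i+1$. Since $\la_*$ is small, (\ref{e:M}) gives $M_{i+1}\le C\la_iM_i$. Then (\ref{e:F}) gives
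\[
F_{i+1}\le C(1+\ell_{i+1}\la_{i+1}^{1/2})M_{i+1}\le C\la_iM_i\le\la_i^{1/2}M_i .
\]
The claim follows by downward induction.

As $n\to\infty$, $\nu$ converges weakly to $\mu_c$, which has no atoms. By lower semicontinuity,
\[
\int_{T_l}\phi_l\,d\mu_c\le\mu_c(T_{l_1})\prod_{l_1<i<l}\la_i^{1/2}.
\]
On each return domain $I$ of $T_l$, Lemma~\ref{l:branch} gives
\[
\log|DR_l|\ge\bar d(I)-C\phi_l\ge r(I)/\Theta_l-C\phi_l .
\]
Integrate this over $T_l$ with respect to $\mu_c$. By Kac's formula, $\log|DR_l|$ integrates to $\chi(c)$ and the return time integrates to $1$. \qed

\section{Parameter values with slow expansion}\label{s:par}

\subsection{Dependence on the parameter}

We obtain uniform transversality from the number of times a function takes the values $0$ and $1$.

\begin{lem}\label{l:Q}
For every $a>0$ there is $C$ with the following property. Let $E$ be a continuum in a Jordan domain $D$, surrounded in $D$ by an annulus of modulus $a$. Let $F$ be holomorphic on $D$. Suppose that the equations $F=0$ and $F=1$ each have exactly one solution in $D$, counting multiplicity, and that these solutions $z_0,z_1$ lie in $E$. Then
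\[
|z-z_0|\le C\,|F(z)|\,|z_1-z_0|\qquad\text{for all } z\in E \text{ with } |F(z)|\le1 .
\]
\end{lem}

\pf By Koebe's theorem we may assume that $D$ is the unit disc and that $E\subset\{|z|\le r\}$, where $r=r(a)<1$. Fix $r'\in(r,1)$. Suppose there is a sequence $F_n$ for which the best constant tends to infinity. On $r<|z|<1$ these functions omit $0$ and $1$. By Montel's theorem we may assume that on $|z|=r'$ they either tend uniformly to infinity or remain bounded.

In the first case, the argument principle shows that $F_n$ has a univalent inverse on the disc of radius $2$, for large $n$. Koebe's theorem then bounds the constant.

In the second case, we may assume that $F_n\to F$ on $|z|<r'$ and that the two solutions converge. Their limits are distinct, because $F$ takes the values $0$ and $1$ there. By Hurwitz's theorem $F$ has a single zero, which is simple. Hence $|F_n(z)|/|z-z_{0,n}|$ is bounded below on $|z|\le r$, and the constant is again bounded. \qed

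An estimate similar to the next one is used in \cite[Section 3]{AM3}.

\begin{lem}\label{l:ann}
Every tile $\De$ of level $l$ satisfies $\md(\tilde\De\setminus\overline\De)\ge\ka(l+1)$.
\end{lem}

\pf Let $\De'\subset\De$ be tiles of levels $l+1$ and $l$, and choose a real $c_0\in\De'$. By S\l odkowski's theorem, the motion of $\partial U_c\cup\partial V_c$ extends to a holomorphic motion $\psi_c$ of the plane over $\De$, based at $c_0$. Since $f_c^{p_{l+1}}(0)$ is a diagonal, the map
\[
\Psi(c)=\psi_c^{-1}\big(f_c^{p_{l+1}}(0)\big)
\]
is a homeomorphism from $\tilde\De'$ onto $U_{c_0}$. It takes $\De'$ into $V_{c_0}$. It is locally quasiconformal, with dilatation at $c$ bounded in terms of the hyperbolic distance from $c$ to $c_0$ in $\De$; see \cite[Section 2]{L2}.

By Theorem~\ref{t:L}(3) there is a hyperbolic disc $D\subset\De$ about $c_0$, of fixed radius, with $\md(D\setminus\overline{\De'})\ge\ka(l+1)$. Consider the curves joining $\partial\De'$ to $\partial\tilde\De'$. Those that leave $D$ have extremal width at most $C/(l+1)$. Those that stay in $D$ are mapped by $\Psi$, with bounded dilatation, to curves crossing $U_{c_0}\setminus\overline{V_{c_0}}$. Their width is therefore also at most $C/(l+1)$. Since width is subadditive, the assertion holds for $\De'$.

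At level $0$ use the motion of $Y_c$ instead. It is defined on a neighborhood of $\overline O$, so $\Psi$ has bounded dilatation on all of $\tilde\De$. The range of level $0$ stays in a compact part of $Y_c$ for $c\in\overline O$. This gives a definite modulus. \qed

For a tile $\De$ of level $l$, let $\ell(\De)$ be the value of $\ell_l$ at its center, the parameter with $g_c(0)=0$.

\begin{prop}\label{p:tile}
Let $\De$ be a tile of level $l$.
\begin{enumerate}
\item On the real trace of $\Dcen$ we have $\ell_l\asymp\ell(\De)$. Moreover $|\Dcen|\le Ce^{-\ka\ell(\De)}|\De|$.
\item For $n\ge C\ell(\De)$, the real parameters in $\Dcen$ with $k_l\ge n$ lie in an interval of length $Cn^{-2}|\Dcen|$.
\item Every tile $\De'\subset\De$ of level $l+1$ satisfies $|\De'|\le Ce^{-\ka l}|\tilde\De'|$.
\end{enumerate}
\end{prop}

\pf (1) The ratio $\la_l$ of the endpoints of $T_l^1$ and $T_l$ extends holomorphically to $\De$, where it omits $0$ and $1$. The hyperbolic diameter of $\Dcen$ in $\De$ is bounded. Schottky's theorem and (\ref{e:decay}) give the first statement.

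Let $b(c)$ be the continuation to $\tilde\De$ of the right endpoint of $T_l$, and put $F(c)=f_c^{p_l}(0)/b(c)$. The numerator is a diagonal, so $F$ takes each of the values $0$ and $1$ exactly once in $\tilde\De$. It does so at the center of $\De$ and at an endpoint of its real trace. By Lemma~\ref{l:ann} we can apply Lemma~\ref{l:Q} with $E=\overline\De$. Since $|F|<\la_l\le e^{-\ka\ell(\De)}$ on the real trace of $\Dcen$, the second statement follows.

(2) The function $H$ of Section~\ref{s:gate} is holomorphic on $\De$. It vanishes only at the center. This zero is simple, because one fixed point is asymptotic to $g_c(0)$ there.

The value $1$ is taken exactly when $g_c$ has a double fixed point. By \cite{DH}, straightening is a homeomorphism from the connectedness locus of the family onto the Mandelbrot set, so this happens at one parameter only. We check that this solution is simple. Let $\zeta_\pm(c)$ be the multipliers of $x_\pm$. The function $(1-\zeta_+)(1-\zeta_-)$ vanishes at this parameter to the same order as $(x_+-x_-)^2$, and so as $1-H$. For real $\zeta<1$ near $1$, the function $(\zeta-\zeta_+)(\zeta-\zeta_-)$ has a single, simple zero, because the multiplier is univalent on the main hyperbolic component. By Rouch\'e's theorem the order is one.

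Both special parameters are real and lie in $\Dcen$. Apply Lemma~\ref{l:Q} to $F=1-H$, with $D=\De$ and $E=\overline{\Dcen}$, and use Lemma~\ref{l:low}.

(3) This follows from Lemma~\ref{l:ann}. \qed

From now on we replace $\ell_l$ by $\ell(\De)$ in the definition of $t_l$. By (1) this only changes constants. Then $t_l$ is constant on each tile of level $l+1$. Put $t_l=1$ when level $l$ is not defined, and let
\[
Z_l=C_1^{\,l+1}\,t_0t_1\cdots t_{l-1}.
\]
This sequence is increasing. If the constant $C_1$ is large, Proposition~\ref{p:rec} and (\ref{e:p}) give
\begin{equation}\label{e:Z}
\Theta_l\le Z_l,\qquad\text{and}\qquad p_l\le Z_{l+1}\ \text{ when } N_l=\infty .
\end{equation}

\subsection{Measure bounds}

We work with a measure $P$ on $\Omega$ of mass at most $1$ which satisfies
\begin{equation}\label{e:P}
P(I')\le C_0\big(|I'|/|I|\big)^\tau P(I)\qquad\text{for all intervals } I'\subset I\subset\Omega,
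\end{equation}
for some $C_0$ and some $\tau\in(0,1]$. Lebesgue measure has $\tau=1$. In this subsection constants may depend on $C_0$ and $\tau$.

Let $\De$ be a tile of level $l$. Parts (1) and (2) of Proposition~\ref{p:tile} give, for all $n\ge1$,
\begin{equation}\label{e:tail}
P(\text{level $l$ is central and } k_l\ge n\mid\De)\le Cn^{-2\tau}e^{-\ka\ell(\De)}.
\end{equation}
For $n<C\ell(\De)$ this follows from part (1) after decreasing $\ka$.

For $N_l=1$ and a fixed length of the critical word, the real traces of the domains $\tilde\De'$ are disjoint. So part (3), together with (\ref{e:tail}) and (\ref{e:decay}), gives a constant $\ka_2\in(0,1]$ such that, for all $M\ge1$,
\begin{equation}\label{e:short}
P(\text{level $l$ is central or } n_l\le M\mid\De)\le CMe^{-\ka_2l}.
\end{equation}

The exponential bound on central returns contained in (\ref{e:short}) is due to Lyubich \cite{L2}. It is too weak to offset the factor $C_1^{\,l}$ in $Z_l$, so we improve it.

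\begin{lem}\label{l:central}
The parameters for which level $i$ is central have $P$-measure at most $Ce^{-\ka i^2}$.
\end{lem}

\pf Let $i$ be large, and put $M=e^{\ka_2i/4}$ and $q=\lfloor\ka_2i/8\rfloor$. Call level $j$ short if it is central or $n_j\le M$. This property is constant on the tiles of level $j+1$. For $i-q\le j<i$, its conditional probability is at most $e^{-\ka_2i/8}$ by (\ref{e:short}). So the parameters for which all these $q$ levels are short have measure at most $e^{-\ka i^2}$.

If one such level $j$ is not short, Proposition~\ref{p:rec} gives $\ell_{j+1}\ge\ka M-C$, and then
\[
\ell_i\ge2^{-q}\ka M-C\ge i^2 .
\]
If level $i$ is also central, its tile satisfies $\ell(\De)\ge\ka i^2$. By (\ref{e:tail}), these parameters have measure at most $Ce^{-\ka i^2}$. \qed

\begin{prop}\label{p:bad}
For every sufficiently large $K$ there is $C$ with the following property. Let $X$ be large and put $l_1=\lceil K\sqrt{\log X}\rceil$. Let $\mathcal B_X$ be the set of parameters for which $Z_{2l_1}>X$ or some level $i\ge l_1$ is central. Then
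\[
P(\mathcal B_X)\le X^{-2\tau}e^{C\sqrt{\log X}} .
\]
\end{prop}

\pf By Lemma~\ref{l:central}, the second event has measure at most $X^{-2}$ when $K$ is large. Put $s=2\tau-1/\sqrt{\log X}$. Summing (\ref{e:tail}) over $n$ and using (\ref{e:decay}), we find for each tile $\De$ of level $l$
\[
\frac1{P(\De)}\int_\De t_l^s\,dP\le1+\frac{C(1+\ell(\De))^2e^{-\ka\ell(\De)}}{2\tau-s}\le1+Ce^{-\ka l}\sqrt{\log X}.
\]
The product of these bounds over all $l\ge0$ is at most $e^{C(\log\log X)^2}$. Since $t_0,\dots,t_{l-1}$ are constant on each tile of level $l$, successive conditioning gives
\[
\int Z_{2l_1}^s\,dP\le C_1^{2(2l_1+1)}e^{C(\log\log X)^2}\le e^{C\sqrt{\log X}} .
\]
Now apply Chebyshev's inequality, noting that $X^{-s}=X^{-2\tau}e^{\sqrt{\log X}}$. \qed

\subsection{Proof of the upper bounds}\label{s:upper}

Take $P=m$, so that $\tau=1$. Let $c\in\Sc_0\setminus\mathcal B_X$ have all levels defined. For large $X$, Proposition~\ref{p:chi} applies with $l=2l_1$. By (\ref{e:Z}) and (\ref{e:decay}),
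\[
\chi(c)\ge\frac1X-Ce^{-\ka l_1^2}\ge\frac1{2X},
\]
provided that $K$ was chosen large. With $X=1/(2\ep)$, Proposition~\ref{p:bad} gives the upper bound in Theorem~\ref{th:lyap}.

If $c\in\Omega\setminus\mathcal B_X$ is renormalizable, its infinite cascade occurs at a level $l<l_1$. By (\ref{e:Z}), its first renormalization has period $p_l\le Z_{2l_1}\le X$. Taking $X=n$ gives the upper bound in Theorem~\ref{th:win}. \qed

\section{Intermittency and the lower bounds}\label{s:low}

At $c=-7/4$ the quadratic family unfolds a nondegenerate saddle-node of period three, and $f_{-7/4}$ is once renormalizable. Write $c=-7/4+\gamma$ with $\gamma>0$. Fix a neighborhood $E$ of the parabolic cycle consisting of three small intervals. We use the following case of \cite[Theorems 1--3]{HY2}; its second part comes from \cite{HY1}.

\begin{theorem}[Homburg and Young]\label{t:HY}
There are two sets $\Gamma_1,\Gamma_2$ of values of $\gamma$, each of positive lower density at $0$, with the following properties. For $\gamma\in\Gamma_1$ the map is stochastic, the support of $\mu_c$ is $[c,f_c(c)]$, and typical orbits are outside $E$ with frequency at most $C\sqrt\gamma$. For $\gamma\in\Gamma_2$ the map is regular.
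\end{theorem}

\noindent{\sc Proof of the lower bound in Theorem~\ref{th:lyap}.}
Let $\gamma\in\Gamma_1$ be small. The form of the support shows that $c\in\Sc_0$. On each component of $E$, the map $G=f^3$ is an increasing diffeomorphism with $|G(x)-x|\ge\ka\gamma$. Suppose that $x,\dots,G^n(x)$ lie in one component. The intervals between consecutive points are disjoint, so $G^n$ has bounded distortion on the first of them. Hence
\[
|DG^n(x)|\le C\,\frac{|G^{n+1}(x)-G^n(x)|}{|G(x)-x|}\le\frac C\gamma .
\]
Thus each maximal stay in $E$ adds at most $\log(C/\gamma)$ to the logarithm of the derivative along an orbit. Each iterate outside $E$ adds at most $\log4$. Both occur with frequency at most $C\sqrt\gamma$, so
\[
\chi(c)\le C\sqrt\gamma\,\log(1/\gamma).
\]
This is less than $\ep$ for all $\gamma\in\Gamma_1$ with $\gamma\le\ka\ep^2/\log^2(1/\ep)$. \qed

\noindent{\sc Proof of the lower bound in Theorem~\ref{th:win}.}
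A small $\gamma\in\Gamma_2$ gives a parameter in a maximal window, of period $p>3$ say. At $\gamma=0$, the points $f^{3j}(0)$ move monotonically away from $0$ towards the parabolic point, and the other iterates of $0$ are farther away. For small $\gamma>0$ the passage past the parabolic point takes at least $\ka\gamma^{-1/2}$ steps. So
\[
|f^j(0)|\ge|f^3(0)|\qquad\text{for } 1\le j\le\ka\gamma^{-1/2}.
\]
The symmetric periodic interval of period $p$ about $0$ contains $f^p(0)$ but not $f^3(0)$. Therefore $p>\ka\gamma^{-1/2}$. It follows that every $\gamma\in\Gamma_2$ with $\gamma\le\ka n^{-2}$ lies in a maximal window of period greater than $n$. \qed

\section{Renormalizable maps}\label{s:ren}

Let $W$ be a renormalization window of any depth, with total period $q(W)$. We include $W=[-2,1/4]$, with $q(W)=1$. Let $\sigma_W:W\to[-2,1/4]$ send a parameter to the straightening of its renormalization. We use two known facts, both with constants independent of $W$.

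\begin{enumerate}
\item[(a)] The map $\sigma_W$ is quasisymmetric on $\sigma_W^{-1}([-2,0])$. See \cite[Theorem 1.5 of the arXiv version]{L3}.
\item[(b)] If $\sigma_W(c)\in\Omega$, then $f_c^{q(W)}$ has a quadratic-like restriction of definite modulus \cite{LS,LY}. Hence it is quasisymmetrically conjugate to $f_{\sigma_W(c)}$ on its invariant interval, and its diffeomorphic factor $f_c^{q(W)-1}$ has bounded distortion over that interval.
\end{enumerate}

\noindent{\sc Proof of Theorem~\ref{th:all}.}
Put $P_W(A)=m(\sigma_W^{-1}(A))/|W|$. By (a), the restrictions of these measures to $\Omega$ satisfy (\ref{e:P}) with common constants. Also $P_W((-3/4,0))\ge\ka P_W([-2,0])$. The maximal windows lie in $[-2,-3/4]$, so this and the argument of Section~\ref{s:upper} give
\[
\sum_JP_W(J)\le1-\ka,\qquad\sum_{p(J)>n}P_W(J)\le Cn^{-\tau}.
\]
Hence there is $\eta\in(0,\tau)$ such that $\sum_JP_W(J)\,p(J)^\eta\le1-\ka/2$ for every $W$. The windows of the next depth inside $W$ are the intervals $\sigma_W^{-1}(J)$, and their periods are $q(W)p(J)$. Induction on the depth gives
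\begin{equation}\label{e:sum}
\sum_W|W|\,q(W)^\eta<\infty .
\end{equation}
The set $\{\pi>n\}$ is covered by the windows with $q(W)>n$. The second estimate of the theorem follows.

Almost every stochastic parameter $c$ lies in a last window $W$, and then $\tilde c=\sigma_W(c)$ belongs to $\Omega$ and has all levels defined. Let $q=q(W)$. The conjugacy in (b) carries the principal nest of $f_{\tilde c}$ to a nest of nice intervals for $f_c$, and it multiplies return times by $q$. The numbers $\ell_l$ and $d(I)$ are logarithms of ratios of intersecting intervals. By (b), $\ell_l$ and $\bar d(I)$ therefore change by bounded factors. So the new nest satisfies
\[
\ell_l\ge\ka(l+1),\qquad\Theta_l\le Cq\,Z_l(\tilde c).
\]
It also satisfies $\mu_c(T_l)\le1/q$, since all return times are at least $q$.

If $X$ is large and $\tilde c\notin\mathcal B_X$, Proposition~\ref{p:chi} now gives
\[
q\,\chi(c)\ge\frac1{CX}-Ce^{-\ka l_1^2}\ge\frac1{2CX},
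\]
provided that $K$ was chosen large. Apply Proposition~\ref{p:bad} to $P_W$ with $X=1/(2Cq\ep)$. It shows that the stochastic parameters with last window $W$ and $\chi<\ep$ have measure at most $C|W|(q(W)\ep)^\eta$. This bound is trivial when $q(W)\ep$ is not small. Summing over $W$ and using (\ref{e:sum}) proves the first estimate. \qed

\end{document}
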